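\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem}{Theorem}


\begin{document}

\title{Electric Impedance Tomography of surfaces with holes
by three point sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $(M,g)$ be a smooth compact orientable surface with boundary
$\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_m$, where the holes
$\Gamma_1,\dots,\Gamma_m$ are grounded or isolated, and let $\Lambda$ be
its DN-map on $\Gamma_0$. Badanin, Belishev and Korikov showed that a
conformal copy of $(M,g,\Gamma_0)$ can be constructed from $\Lambda$.

We give a short proof of this theorem that treats both kinds of holes at
once. Take three rows of the integral kernel of $\Lambda$ and divide two
of them by the third. By the reflection principle, the two quotients are
traces of meromorphic functions on the closed double of $M$, so they
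satisfy a polynomial equation. For a suitable choice of the rows, which
can be recognized from $\Lambda$, the Riemann surface of this equation is
the double itself. The required copy is one half of it.
\end{abstract}

\noindent{\bf Key words:} Dirichlet-to-Neumann map, surface with holes,
Schottky double, real algebraic curve.

\subsubsection*{About the paper}

\noindent$\bullet$\,\,\,Lassas and Uhlmann \cite{LU} proved that a surface
is determined by its Dirichlet-to-Neumann (DN) map up to conformal
equivalence. They continue Green functions analytically from a boundary
collar; later forms of this method embed the manifold into a function
space \cite{LTU,LLS}. Belishev \cite{B} recovered the surface as the
spectrum of a Banach algebra of holomorphic functions.

The theorem considered here is due to Badanin, Belishev and Korikov
\cite{BBK}, and Korikov \cite{K} extended it to nonorientable surfaces.
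The proof in \cite{BBK} describes the traces of holomorphic functions by
nonlinear equations, one for each kind of holes. It then applies the
theorem that every character of the resulting algebra is a point
evaluation, and supplies the spectrum with a smooth structure, a boundary
and a metric.
\smallskip

\noindent$\bullet$\,\,\,The proof below rests on Green's formula, the
reflection principle and the classical construction of the Riemann surface
of a polynomial. It needs no Banach algebras, approximation theorems or
symbol calculus, and no continuation of a local identification of two
surfaces.

Two of its ideas come from earlier work. Henkin and Michel \cite{HM} map a
surface into $\mathbb{CP}^2$ by the differentials $\partial u$ of three
harmonic functions. Assuming this map to be an embedding, they recover its
image, a bordered complex curve, from the boundary of that curve. Bell
\cite{Bell1,Bell2} showed that, for a planar domain, suitable quotients
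formed from the Bergman kernel or from derivatives of the Green function
generate the field of meromorphic functions on the double. Lemmas 2 and 3
are a version of Bell's result with the poles placed on $\Gamma_0$ and
with Neumann conditions allowed. The point of this paper is that, for such
poles, the quotients can be read off from the DN-map, while the curve they
trace out is algebraic.

\subsubsection*{Statement of problem and result}

\noindent$\bullet$\,\,\,Let $(M,g)$ be a compact connected orientable
surface with a smooth ($C^\infty$) metric. Its boundary $\Gamma$ has the
components $\Gamma_0,\dots,\Gamma_m$, $m\geqslant0$; put
$\tilde\Gamma:=\Gamma\setminus\Gamma_0$ and let $\nu$ be the outward unit
normal. For a real $f\in C^\infty(\Gamma_0)$, let $u^f$ solve
$$
\Delta_gu=0\ \text{ in }M,\qquad u=f\ \text{ on }\Gamma_0,\qquad
Bu=0\ \text{ on }\tilde\Gamma .
$$
Here either $Bu=u$ ({\it grounded} holes) or $Bu=\partial_\nu u$
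({\it isolated} holes). The operator
$\Lambda:f\mapsto\partial_\nu u^f|_{\Gamma_0}$ is denoted by
$\Lambda_g^{\rm gr}$ in the first case and by $\Lambda_g^{\rm is}$ in the
second.

The data are the smooth closed curve $\Gamma_0$ and the operator
$\Lambda$. The length element $ds$, the number of holes and their kind are
not given. Fix any smooth parameter $t$ on $\Gamma_0$, and orient $M$ so
that it lies to the left of $\Gamma_0$.
\smallskip

\noindent$\bullet$\,\,\,As in \cite{BBK}, let $\mathbb M$ be the Riemann
surface glued from $M$ and its mirror image along $\tilde\Gamma$, and let
$\tau$ exchange the two halves. Let $\mathfrak A(\mathbb M)$ be the
algebra of functions continuous on $\mathbb M$ and holomorphic inside,
with the sup-norm and the involution $w\mapsto\overline{w\circ\tau}$. This
algebra appears in the statement only; the reconstruction does not use it.

\begin{Theorem}[\cite{BBK}]
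From $\Gamma_0$ and $\Lambda$ alone, one can construct a surface $(M',g')$
with $\Gamma_0\subset\partial M'$ for which there is a diffeomorphism
$\beta:M\to M'$ satisfying
\begin{equation}\label{copy}
\beta|_{\Gamma_0}={\rm id},\qquad \beta^*g'=\rho g,\qquad
0<\rho\in C^\infty(M),\quad\rho|_{\Gamma_0}=1 .
\end{equation}
In particular, $\Lambda_{g'}^{\rm gr}=\Lambda_g^{\rm gr}$ and
$\Lambda_{g'}^{\rm is}=\Lambda_g^{\rm is}$. The data also determine $ds$
on $\Gamma_0$, the number $m$, the kind of the holes if $m\geqslant1$, and
the involutive algebra $\mathfrak A(\mathbb M)$ up to isometric
isomorphism.
\end{Theorem}

\subsubsection*{Preliminaries}

We use the following textbook facts.
\smallskip

\noindent$\bullet$\,\,\,For smooth $F$ and $f$, the problem $\Delta_gu=F$,
$u|_{\Gamma_0}=f$, $Bu|_{\tilde\Gamma}=0$ has a unique solution, and it is
smooth on $M$.
\smallskip

\noindent$\bullet$\,\,\,The surface $M$ is covered by smooth positively
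oriented charts $\zeta=x+iy$ in which $g$ is proportional to $|d\zeta|^2$.
A {\it boundary chart} maps onto a half-disc in $\{y\geqslant0\}$ and
takes $\Gamma$ to $\{y=0\}$.\footnote{For $y$, take a harmonic function
that is positive inside $M$ and vanishes on an arc of $\Gamma$, and choose
$x$ locally so that $x+iy$ is holomorphic. Hopf's lemma gives $dy\ne0$ on
the arc.} In these charts, harmonicity and the flux $\partial_\nu u\,ds$
have their Euclidean meaning.

Glue $M$ to its mirror image along the {\it whole} of $\Gamma$, and extend
the boundary charts by reflection. The result is the {\it Schottky double}
$X$ (see \cite[Ch.~II]{AS}). It is a closed connected Riemann surface with
an antiholomorphic involution, again denoted by $\tau$. One has
$X=M\cup\tau M$, and $M\cap\tau M=\Gamma$ is the set of fixed points of
$\tau$.
\smallskip

\noindent$\bullet$\,\,\,Let $z,w$ be meromorphic functions on a closed
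connected Riemann surface $X$, with $z$ nonconstant of degree $n$. Near a
finite regular value of $z$, composing $w$ with the $n$ local inverses of
$z$ gives meromorphic functions $b_1(a),\dots,b_n(a)$, the {\it branches}
of $w$. In what follows, a {\it polynomial} is a monic polynomial in $b$
over the field $\mathbb C(a)$ of rational functions. The next two facts
are in \cite[\S8, Theorems 8.3 and 8.9]{F}.

\begin{itemize}
\item[\bf(A)] The elementary symmetric functions of the branches are
rational in $a$. Thus
\begin{equation}\label{P}
P(a,b):=\prod_{j=1}^n\big(b-b_j(a)\big)
\end{equation}
is a polynomial of degree $n$, and $P(z,w)=0$.

\item[\bf(B)] An irreducible polynomial $P$ has a closed Riemann surface
$X_P$. It is obtained from the curve $\{P(a,b)=0\}\subset\mathbb C^2$ by
deleting finitely many fibres $a={\rm const}$, so that an unbranched
covering remains, and filling in the punctures. If the polynomial
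(\ref{P}) is irreducible, then $(z,w)$ extends to a biholomorphic map
$X\to X_P$.
\end{itemize}
The reason for the last assertion is that an irreducible polynomial has a
nonzero discriminant. Hence, off finitely many fibres, $(z,w)$ is a
bijection onto the curve, and its singularities at the remaining points
are removable.

\subsubsection*{Point sources on $\Gamma_0$}

\noindent$\bullet$\,\,\,Off the diagonal, the kernel of $\Lambda$ is the
normal derivative of the Poisson kernel. We need this classical fact in
the following form. For $p\in\Gamma_0$, fix a boundary chart with
$\zeta(p)=0$, scaled so that $|d\zeta|=ds$ at $p$.

\begin{Lemma}\label{source}
There is a meromorphic differential $\omega_p$, defined near $M$ in $X$,
with the following properties.
\begin{enumerate}
\item Its only pole in $M$ is $p$, where
$\omega_p=\big(-\frac1{\pi\zeta^2}+O(1)\big)d\zeta$.
\item It is real along $\Gamma_0$ and along grounded holes, and purely
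imaginary along isolated holes.
\item If $f\in C^\infty(\Gamma_0)$ vanishes near $p$, then
$(\Lambda f)(p)=\int_{\Gamma_0}f\,\omega_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff supported in the chart and equal to $1$ near
$p$. Put $S:=\chi\,\Im\big(-\frac1{\pi\zeta}\big)$. The function
$\Delta_gS$ vanishes in a punctured neighbourhood of $p$, so it extends to
some $F\in C^\infty(M)$. Solve $\Delta_gv=-F$, $v|_{\Gamma_0}=0$,
$Bv|_{\tilde\Gamma}=0$. Then $E:=S+v$ is smooth and harmonic on
$M\setminus\{p\}$, vanishes on $\Gamma_0\setminus\{p\}$, and satisfies
$BE=0$ on $\tilde\Gamma$. The differential
$$
\omega_p:=-2i\,\partial E=-(E_y+iE_x)\,d\zeta
$$
is holomorphic inside $M$. Along a boundary component where $E=0$, it
equals $-E_y\,dx=\partial_\nu E\,ds$. Along a component where
$\partial_\nu E=0$, it equals $-iE_x\,dx$. This gives property 2, and the
reflection principle continues $\omega_p$ holomorphically across
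$\Gamma\setminus\{p\}$. Near $p$, the function $v$ is harmonic and
vanishes on $\Gamma_0$, so $\partial v$ continues in the same way, while
$-2i\,\partial S=-d\zeta/(\pi\zeta^2)$. This gives property 1.

Let $f$ vanish near $p$, and put $u:=u^f$, $\alpha:=(\Lambda f)(p)$. Then
$u(p)=u_x(p)=0$ and $u_y(p)=-\alpha$. With $\zeta=re^{i\theta}$, we have
$$
u=-\alpha r\sin\theta+O(r^2),\qquad E=\frac{\sin\theta}{\pi r}+O(r),
$$
and both expansions may be differentiated in $r$. Apply Green's formula to
$u$ and $E$ on $M\setminus\{r<\varepsilon\}$. The holes contribute
nothing, because $Bu=BE=0$ there. Hence
$$
\int_{\Gamma_0}f\,\partial_\nu E\,ds
=\int_0^\pi(uE_r-Eu_r)\big|_{r=\varepsilon}\,\varepsilon\,d\theta
=\frac{2\alpha}{\pi}\int_0^\pi\sin^2\theta\,d\theta+O(\varepsilon)
=\alpha+O(\varepsilon).
$$
Letting $\varepsilon\to0$ gives property 3.
\end{proof}

\noindent$\bullet$\,\,\,Write $\omega_p=k_p(t)\,dt$ along
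$\Gamma_0\setminus\{p\}$. Property 3 reads
\begin{equation}\label{kernel}
(\Lambda f)(p)=\int_{\Gamma_0}k_p(t)f(t)\,dt,\qquad
p\notin{\rm supp\,}f,
\end{equation}
so {\it $\Lambda$ determines the functions $k_p$}. Since $dx/dt=ds/dt$ at
$p$, property 1 gives the length element:
\begin{equation}\label{length}
\frac{dt}{ds}(p)=-\pi\lim_{t\to t(p)}\big(t-t(p)\big)^2k_p(t).
\end{equation}

\subsubsection*{Functions on $X$}

\noindent$\bullet$\,\,\,Fix two distinct points $p_0,p_1\in\Gamma_0$. From
now on, $p$ ranges over $\Gamma_0\setminus\{p_0\}$. Passing to quotients
removes the difference between the two kinds of holes.

\begin{Lemma}\label{quotient}
The quotient $w_p:=\omega_p/\omega_{p_0}$ extends from $M$ to a
meromorphic function on $X$ with $w_p\circ\tau=\overline{w_p}$. It has a
pole at $p$, and its other poles lie in a finite set $Z\subset X$ that
does not depend on $p$.
\end{Lemma}

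\begin{proof}
The differential $\omega_{p_0}$ has a pole, so it is not identically zero,
and its set $Z_0$ of zeros in $M$ is finite. Along each component of
$\Gamma$, the differentials $\omega_p$ and $\omega_{p_0}$ are both real or
both imaginary. Hence $w_p$ is real on $\Gamma$, apart from its poles. The
functions $w_p$ and $\overline{w_p\circ\tau}$ are meromorphic near $M$ and
near $\tau M$ respectively. They agree on $\Gamma$, hence near $\Gamma$,
and so together they define a meromorphic function on $X$. By property 1,
the assertion on poles holds with $Z:=Z_0\cup\tau Z_0$.
\end{proof}

\noindent$\bullet$\,\,\,Put $z:=w_{p_1}$. This function has a pole, so it
is nonconstant; let $n$ be its degree. The traces of $z$ and $w_p$ on
$\Gamma_0$ are the known functions $k_{p_1}/k_{p_0}$ and $k_p/k_{p_0}$.

\begin{Lemma}\label{degree}
There is a unique polynomial $Q_p$ of least degree such that
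\begin{equation}\label{relation}
Q_p\Big(\frac{k_{p_1}}{k_{p_0}},\frac{k_p}{k_{p_0}}\Big)=0\quad
\text{on $\Gamma_0$, outside a finite set}.
\end{equation}
It is irreducible and divides the polynomial $P$ given by {\rm(\ref{P})}
for the pair $z,w_p$. For all but finitely many $p$, one has $Q_p=P$.
\end{Lemma}

\begin{proof}
By the identity theorem, (\ref{relation}) is equivalent to $Q_p(z,w_p)=0$
in the field of meromorphic functions on $X$. By (A), $P(z,w_p)=0$. So
$Q_p$ is the minimal polynomial of $w_p$ over $\mathbb C(z)$: it exists,
is unique and irreducible, and divides $P$.

Suppose that $c:=z(p)$ is a finite regular value of $z$ and that
$c\notin z(Z)$. This excludes finitely many $p$. By Lemma \ref{quotient},
$p$ is the only pole of $w_p$ in the fibre $z^{-1}(c)$. Thus exactly one
branch of $w_p$, say $b_1$, has a pole at $c$. It differs from all the
other branches, so it is a simple root of $P$.

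Write $P=Q_pR$ and suppose that $\deg R>0$. By (\ref{P}), some branch
$b_j$ is a root of $R$. Then $R(z,w_p)$ vanishes on an open subset of $X$,
and therefore on all of $X$. So $b_1$ is a root of $R$ as well as of
$Q_p$, which is impossible for a simple root of $P$. Hence $Q_p=P$.
\end{proof}

\subsubsection*{Determination of $\{M,g\}$}

\noindent$\bullet$\,\,\,The following procedure proves the Theorem.
\smallskip

{\it Step 1.}\,\,\,Find the functions $k_p$ from (\ref{kernel}), the
length element $ds$ from (\ref{length}), and the polynomials $Q_p$ from
(\ref{relation}).
\smallskip

{\it Step 2.}\,\,\,Choose $p$ for which $\deg Q_p$ is largest, and let
$X':=X_{Q_p}$. By Lemma \ref{degree}, the largest degree is $n$, so
$P=Q_p$ and $P$ is irreducible. By (B), the pair $(z,w_p)$ defines a
biholomorphic map $\beta:X\to X'$. Outside finite sets, we have
$$
\beta|_{\Gamma_0}=\Big(\frac{k_{p_1}}{k_{p_0}},\frac{k_p}{k_{p_0}}\Big),
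\qquad
\tau':=\beta\circ\tau\circ\beta^{-1}:\ (a,b)\mapsto(\bar a,\bar b),
$$
the second formula by Lemma \ref{quotient}. By continuity, the data
therefore determine both the embedding $\beta|_{\Gamma_0}:\Gamma_0\to X'$
and the involution $\tau'$ of $X'$. Identify $\Gamma_0$ with its image in
$X'$.
\smallskip

{\it Step 3.}\,\,\,The set of fixed points of $\tau'$ is $\beta(\Gamma)$.
Its complement in $X'$ has two components, with the closures $\beta(M)$
and $\beta(\tau M)$. Let $M'$ be the closure of the one that lies to the
left of $\Gamma_0$. Since $\beta$ preserves orientation, $M'=\beta(M)$.
\smallskip

{\it Step 4.}\,\,\,Take any smooth metric on $M'$ compatible with the
complex structure of $X'$. Multiply it by a smooth positive function so
that its length element on $\Gamma_0$ becomes $ds$, and call the result
$g'$. The map $\beta:M\to M'$ is a conformal diffeomorphism up to the
boundary, and it preserves length on $\Gamma_0$. This is (\ref{copy}).

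Such a map preserves harmonic functions, each of the conditions $u=0$ and
$\partial_\nu u=0$ on the holes, and the normal derivative on $\Gamma_0$.
Hence $\Lambda_{g'}^{\rm gr}=\Lambda_g^{\rm gr}$ and
$\Lambda_{g'}^{\rm is}=\Lambda_g^{\rm is}$.
\smallskip

{\it Step 5.}\,\,\,The boundary of $M'$ has $m+1$ components, which gives
$m$. Let $m\geqslant1$. If the holes are isolated, then $u^1\equiv1$ and
$\Lambda1=0$. If they are grounded, then $u^1$ is nonconstant and
$\int_{\Gamma_0}\Lambda1\,ds=\int_M|\nabla u^1|^2>0$. So $\Lambda1$ shows
the kind of the holes.

Finally, glue $M'$ to its mirror image along
$\partial M'\setminus\Gamma_0$ to obtain $\mathbb M'$. By reflection,
$\beta$ gives a biholomorphic map $\mathbb M\to\mathbb M'$ that commutes
with the involutions. Composition with this map is an isometric
isomorphism of the involutive algebra $\mathfrak A(\mathbb M')$ onto
$\mathfrak A(\mathbb M)$. The Theorem is proved.\hfill$\square$
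\medskip

\noindent$\bullet$\,\,\,Every choice in the procedure is made in terms of
$\Gamma_0$ and $\Lambda$. So two surfaces with the same data have a common
copy, and are related to each other by a map satisfying (\ref{copy}).

The proof also shows that few measurements are needed. For any
$p_0\ne p_1$ and all but finitely many $p$, the Riemann surface $M'$ is
built from the three functions $k_{p_0},k_{p_1},k_p$. The rest of
$\Lambda$ serves only to recognize an admissible $p$ and to find $ds$ and
the kind of the holes. Moreover, the condition $Bu=0$ was used on each
hole separately. Hence Steps 1--4 apply unchanged when some holes are
grounded and the others are isolated, as is allowed in \cite{K}.

\end{document}
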